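\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vr}{\leftrightarrow_{\mathrm{vr}}}
\newcommand{\tv}{\leftrightarrow_{\mathrm{2v}}}
\newcommand{\dep}{\mathit{depth}}

\begin{document}
\title{\bf 2-Vertex Connectivity in Directed Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two vertices of a directed graph are \emph{$2$-vertex-connected} if each reaches the other along two internally vertex-disjoint paths. Georgiadis, Italiano, Laura and Parotsidis proved that, for a graph with $n$ vertices and $m$ edges, the blocks of this relation can be found in $O(m+n)$ time, and that $O(n)$ space suffices to test any pair in constant time and to name a separating vertex or edge when the test fails. We give a short proof of their theorem. After computing a dominator tree, our algorithm finds the strongly connected components of one graph of linear size, and then it does the same with the edges reversed. This assigns eight numbers to each vertex. A query compares these numbers, and a radix sort lists the blocks. The proof needs no nested auxiliary graphs, loop nesting trees, block forest or $2$-edge-connected blocks. It also yields the sparse certificate of the original paper.
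\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $G=(V,E)$ is a directed graph (digraph) on $n$ vertices and $m$ edges, and $G\setminus x$ is what remains after deleting a vertex or an edge $x$. Two vertices are \emph{strongly connected} if each reaches the other. If $G\setminus x$ has more strongly connected components than $G$, then $x$ is called a \emph{strong articulation point} when it is a vertex and a \emph{strong bridge} when it is an edge. Distinct vertices $u$ and $v$ are \emph{$2$-vertex-connected}, written $u\tv v$, if each reaches the other along two distinct simple paths that have no internal vertex in common. The maximal sets of pairwise $2$-vertex-connected vertices are the \emph{$2$-vertex-connected blocks} of $G$. (Several later papers call them components.) Asking for edge-disjoint paths instead gives the \emph{$2$-edge-connected blocks}.

For undirected graphs, depth-first search finds the blocks in linear time~\cite{Tarjan72}. The directed case was settled much later. Italiano, Laura and Santaroni~\cite{ILS} obtained all strong articulation points and strong bridges in linear time from two dominator trees, and Jaberi~\cite{Jaberi} computed the blocks in $O(mn)$ time. Georgiadis, Italiano, Laura and Parotsidis reached linear time, first for the $2$-edge-connected blocks~\cite{2ECB} and then for the $2$-vertex-connected blocks~\cite{2VCB}. The latter algorithm builds auxiliary graphs from a dominator tree, computes a dominator tree of the reverse of each, and builds a second generation of auxiliary graphs from those trees. Along the way it refines a forest of tentative blocks, and at the end it intersects them with the $2$-edge-connected blocks.

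The simplest earlier proof that we know is due to Georgiadis, Italiano and Parotsidis~\cite[Section~7]{GIP}. It is an application of a general framework, which describes the strongly connected components of every $G\setminus x$ by two dominator trees and two loop nesting trees. This disposes of the auxiliary graphs, at the price of the structure theory of the four trees and a linear-time algorithm for loop nesting. The block forest and the separate computation of the $2$-edge-connected blocks remain.

In this paper we prove the full theorem of~\cite{2VCB}, including the space bound, the constant-time queries and the witnesses (Theorem~\ref{thm:main}). The proof assumes only Menger's theorem and the linear-time algorithms for strongly connected components and for dominators, all of which both earlier proofs also use. It is shorter for three reasons.
\begin{itemize}
\item First, if some dominator of $u$ or $v$ separates them, then the immediate dominator of one of them does. To decide this we need to know strong connectivity in $G\setminus x$ only among the children and grandchildren of $x$ in the dominator tree. Each edge matters for at most two choices of $x$, so a single computation of strongly connected components serves all $x$. This replaces the nested auxiliary graphs of~\cite{2VCB} and the loop nesting trees of~\cite{GIP}.
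\item Second, we answer queries before computing any block. The form of the test then shows that every block is the intersection of two explicit sets, one from each dominator tree. No forest has to be analyzed or maintained.
\item Third, we subdivide the edges, so that a separating edge becomes a separating vertex. This standard device removes the special case of adjacent vertices, and with it the need for a $2$-edge connectivity algorithm.
\end{itemize}

Several ingredients come from earlier work. That every separating vertex appears in one of the two dominator trees is the argument of~\cite{ILS}, and the symmetric use of the two trees follows~\cite{GIP}. That only siblings and parent--child pairs can lie in a common block was observed in~\cite{2VCB}, and our final sort is a relative of the \emph{split} operation of that paper. Contracting dominator subtrees goes back to Tarjan's derived graph~\cite{Tarjan81,GT}, and our auxiliary graphs are reduced versions of those in~\cite{2VCB}. The closest algorithm in spirit is that of~\cite[Section~2.4]{Inc2E}, which labels the vertices by the strongly connected components of contracted graphs in both directions. It treats $2$-edge connectivity, where the blocks are disjoint, and its correctness is deduced from~\cite{GIP}.

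Section~\ref{sec:dominators} proves the facts about dominators that we need. Section~\ref{sec:blocks} reduces $2$-vertex connectivity to vertex resilience, Section~\ref{sec:vrb} solves that problem, and Section~\ref{sec:2vcb} combines the two. Section~\ref{sec:certificate} derives the sparse certificate.

\section{Flow graphs and dominators}
\label{sec:dominators}

The strongly connected components of a digraph can be found in linear time~\cite{Tarjan72}, and a path between two vertices of a component never leaves it. As in~\cite{2VCB}, we therefore process the components one at a time and assume that $G$ is strongly connected.

Fix a start vertex $s$, which makes $G$ a \emph{flow graph}. A vertex $x$ \emph{dominates} $v$ if it lies on every path from $s$ to $v$. There is a tree $D$ with root $s$, the \emph{dominator tree}, in which the ancestors of each vertex are exactly its dominators. (A vertex counts as its own ancestor and descendant.) This tree can be computed in $O(m+n)$ time on a random-access machine~\cite{AHLT,BGKRTW}. We write $d(v)$ for the parent of $v\ne s$ in $D$, and $\dep(v)$ for its depth. The digraph $G^R$ is $G$ with all edges reversed. A superscript $R$, as in $D^R$ and $d^R(v)$, marks an object defined for $G^R$ with the same start vertex. Tree terminology refers to $D$ unless we say otherwise, and paths need not be simple. The next lemma is standard.

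\begin{lemma}
\label{lem:paths}
Let $v$ be a proper descendant of $x$.
\begin{itemize}
\item[(a)] A path that ends at $v$ and avoids $x$ consists of proper descendants of $x$. In particular, the tail of every edge entering $v$ is a descendant of $x$.
\item[(b)] Some path from $x$ to $v$ consists of descendants of $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If a vertex $w$ of the path were not a descendant of $x$, we could go from $s$ to $w$ and on to $v$ without meeting $x$.
(b) Take a path from $s$ to $v$, keep the part that starts at the last occurrence of $x$, and apply (a) to what follows $x$.
\end{proof}

\section{Vertex resilience and $2$-vertex connectivity}
\label{sec:blocks}

A vertex or edge $x\notin\{u,v\}$ \emph{separates} $u$ and $v$ if they are not strongly connected in $G\setminus x$. This means that $x$ lies on all paths from $u$ to $v$ or on all paths from $v$ to $u$. Such an $x$ is a strong articulation point or a strong bridge. Following~\cite{2VCB}, we call distinct vertices $u$ and $v$ \emph{vertex-resilient}, and write $u\vr v$, if no vertex separates them.

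\begin{lemma}
\label{lem:ancestor}
A vertex $x$ that separates $u$ and $v$ is an ancestor of $u$ or $v$ in $D$ or in $D^R$.
\end{lemma}
\begin{proof}
Otherwise both $u$ and $v$ are strongly connected to $s$ in $G\setminus x$.
\end{proof}

The \emph{subdivision} $\widehat G$ of $G$ has vertex set $V\cup E$, and two edges $(a,e)$ and $(e,b)$ for each $e=(a,b)\in E$. It is strongly connected and has size $O(m+n)$.

\begin{lemma}
\label{lem:subdivision}
Let $u,v\in V$ be distinct. An element of $V\cup E$ separates $u$ and $v$ in $G$ if and only if it does so as a vertex of $\widehat G$. Moreover, $u\tv v$ in $G$ if and only if $u\vr v$ in $\widehat G$.
\end{lemma}
\begin{proof}
The paths between $u$ and $v$ in $\widehat G$ are those of $G$, written as alternating sequences of vertices and edges. This gives the first claim. Two distinct simple paths from $u$ to $v$ in $G$ that share no internal vertex share no edge either, so the relation $u\tv v$ is the same in both graphs. Finally, $u$ and $v$ are not adjacent in $\widehat G$. By Menger's theorem~\cite{Menger}, $\widehat G$ therefore has two internally vertex-disjoint paths from $u$ to $v$ exactly when no third vertex lies on all paths from $u$ to $v$, and likewise from $v$ to $u$.
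\end{proof}

\section{Computing the vertex-resilient blocks}
\label{sec:vrb}

In $\widehat G$ we care only about the original vertices, so we work with a given set $U\subseteq V$ of \emph{terminals}. A \emph{vertex-resilient block of $U$} is a maximal set of pairwise vertex-resilient terminals. We list the blocks with at least two elements. A terminal that is in none of them is a block by itself.

It is convenient that every terminal have a parent in both dominator trees. We therefore take for $s$ a new, non-terminal vertex, joined to one arbitrary vertex by an edge in each direction, and regard it as part of $G$. No simple path between two old vertices contains $s$, so every pair of old vertices keeps the same separating vertices and edges.

\subsection{Auxiliary graphs}

For a vertex $x$, let $V_x$ be the set of its children and grandchildren. For a proper descendant $a$ of $x$, let $\pi_x(a)$ be the nearest ancestor of $a$ in $V_x$. The \emph{auxiliary graph} $G_x$ has vertex set $V_x$, and it has an edge
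\[
(\pi_x(a),\,b)\qquad\text{for each edge $(a,b)$ of $G$ with $b\in V_x$ and $a\neq x$.}
\]
Here $\pi_x(a)$ is defined by Lemma~\ref{lem:paths}(a). Loops and parallel edges do no harm.

\begin{lemma}
\label{lem:auxiliary}
Let $u,v\in V_x$. Then $u$ reaches $v$ in $G_x$ if and only if $u$ reaches $v$ in $G\setminus x$.
\end{lemma}
\begin{proof}
Consider an edge $(\pi_x(a),b)$ of $G_x$. By Lemma~\ref{lem:paths}(b), $G$ has a path from $\pi_x(a)$ to $a$ among the descendants of $\pi_x(a)$. Appending $(a,b)$ gives a path from $\pi_x(a)$ to $b$ in $G\setminus x$. This proves one direction.

Conversely, take a path from $u$ to $v$ in $G\setminus x$. By Lemma~\ref{lem:paths}(a), $\pi_x$ is defined on all its vertices. Let $(a,b)$ be one of its edges. If $b\in V_x$, then $(\pi_x(a),\pi_x(b))$ is an edge of $G_x$. If not, $b$ is a proper descendant of the grandchild $\pi_x(b)$ of $x$. Then $a$ is a descendant of that grandchild by Lemma~\ref{lem:paths}(a), and $\pi_x(a)=\pi_x(b)$. So $\pi_x$ maps the path to a path from $u$ to $v$ in $G_x$.
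\end{proof}

\begin{lemma}
\label{lem:construction}
The disjoint union of all the graphs $G_x$ can be built in $O(m+n)$ time.
\end{lemma}
\begin{proof}
A vertex $b$ and the edges entering it contribute to $G_x$ only when $x=d(b)$ or $x=d(d(b))$. Traverse $D$ depth-first, keeping the ancestors of the current vertex in an array $A$ indexed by depth. On arriving at $a$, process the edges $(a,b)$. Each takes constant time, because $\pi_x(a)=A[\min\{\dep(a),\dep(x)+2\}]$.
\end{proof}

Give distinct numbers to the strongly connected components of this disjoint union. For a terminal $v$, let $c_1(v)$ be the number of its component in $G_{d(v)}$, and let $c_2(v)$ be the number of its component in $G_{d(d(v))}$, or null if $d(v)=s$. The \emph{label} of $v$ is
\[
\langle\, \dep(v),\ d(v),\ c_1(v),\ c_2(v)\,\rangle .
\]
The same construction in $G^R$ gives the \emph{reverse label} of $v$.

\subsection{Queries}
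\label{sec:queries}

For distinct terminals $u$ and $v$, write $u\sim v$ if no ancestor of $u$ or $v$ in $D$ separates them, and define $u\sim^R v$ in the same way from $D^R$. Separation means the same thing in $G$ and in $G^R$, so all that we prove about $\sim$ also applies to $\sim^R$. By Lemma~\ref{lem:ancestor},
\begin{equation}
\label{eq:both}
u\vr v\quad\Longleftrightarrow\quad u\sim v\ \text{ and }\ u\sim^R v .
\end{equation}

\begin{lemma}
\label{lem:test}
Let $u$ and $v$ be distinct terminals with $\dep(u)\ge\dep(v)$.
\begin{itemize}
\item[(a)] If $d(u)\notin\{v,d(v)\}$, then $d(u)$ separates $u$ and $v$, and so $u\not\sim v$.
\item[(b)] If $d(u)\in\{v,d(v)\}$, then
\[
u\sim v\iff d(v)\text{ does not separate $u$ and $v$}\iff c_1(v)\in\{c_1(u),c_2(u)\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) The depth of $d(u)$ is at least $\dep(v)-1$, and the only ancestors of $v$ that deep are $v$ and $d(v)$. So $v$ is not a descendant of $d(u)$. By Lemma~\ref{lem:paths}(a), every path from $v$ to $u$ contains $d(u)$.

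(b) Let $x=d(v)$. Both $u$ and $v$ are in $V_x$, so the second equivalence is Lemma~\ref{lem:auxiliary}. If $x$ separates $u$ and $v$, then $u\not\sim v$ by definition. Otherwise $G\setminus x$ has paths from $u$ to $v$ and from $v$ to $u$. By Lemma~\ref{lem:paths}(a) they avoid every ancestor of $x$. Apart from $u$ and $v$ themselves, all ancestors of $u$ or $v$ are ancestors of $x$. Hence $u\sim v$.
\end{proof}

To answer a query about $u$ and $v$, apply Lemma~\ref{lem:test} to their labels and then to their reverse labels, each time naming the two so that $u$ is at least as deep as $v$. Each application takes a constant number of comparisons, and either confirms the relation or names a separating vertex. If both confirm it, then $u\vr v$ by~\eqref{eq:both}.

\subsection{Algorithm}

It remains to list the blocks. Partition the terminals into \emph{classes} according to the value of $c_1$. The members of a class $K$ have a common parent $p$. Put $K^+=K\cup\{p\}$ if $p$ is a terminal and $u\sim p$ for some $u\in K$, and put $K^+=K$ otherwise. The reverse labels define \emph{reverse classes} $L$ and sets $L^+$ in the same way.

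\begin{lemma}
\label{lem:classes}
Let $Q$ be a set of at least two terminals. Its members are pairwise related by $\sim$ if and only if $Q\subseteq K^+$ for some class $K$. There is at most one such class.
\end{lemma}
\begin{proof}
Let $u$ be a deepest vertex of $Q$. If $Q\subseteq K^+$, then $u$ is not the added parent, since $|Q|\ge2$. So the only candidate for $K$ is the class of $u$. If the members of $Q$ are pairwise related, then by Lemma~\ref{lem:test} every other member is either a sibling of $u$ in the same class or the parent of $u$. Hence $Q\subseteq K^+$ for this class.

Conversely, let $K$ be any class. Its members are pairwise related by Lemma~\ref{lem:test}(b). Suppose that their parent $p$ is in $K^+$, say $z\sim p$ with $z\in K$, and let $w\in K$. Then $w$ and $z$ are strongly connected in $G\setminus d(p)$, because $d(p)$ is a proper ancestor of both and $w=z$ or $w\sim z$. So are $z$ and $p$, because $z\sim p$. Thus $d(p)$ does not separate $w$ and $p$, and $w\sim p$ by Lemma~\ref{lem:test}(b).
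\end{proof}

In particular, $K^+$ can be found by testing a single member of $K$ against its parent. Figure~\ref{fig:algorithm} gives the whole algorithm.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}
\textbf{Algorithm \textsf{LabelVRB}: The vertex-resilient blocks of a set $U$ of terminals}
\end{center}
\begin{description}
\item[Step 1:] Add the start vertex $s$, and compute $D$ and $D^R$.
\item[Step 2:] For each of $G$ and $G^R$, build the auxiliary graphs and find their strongly connected components. Store the label and the reverse label of each terminal.
\item[Step 3:] Form $K^+$ for every class $K$, and $L^+$ for every reverse class $L$.
\item[Step 4:] For every class $K$ and every $v\in K^+$, let $L$ be the reverse class of $v$ and write down the triple $\langle K,L,v\rangle$. If $d^R(v)\in K^+\cap L^+$, also write down $\langle K,L,d^R(v)\rangle$.
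\item[Step 5:] Radix sort the triples and discard duplicates. For every pair $(K,L)$ that has at least two triples, output the set of their last entries.
\end{description}
\end{minipage}}
\end{center}
\caption{Algorithm \textsf{LabelVRB}. A class is represented by its component number.}
\label{fig:algorithm}
\end{figure}

\begin{lemma}
\label{lem:correct}
Algorithm \textsf{LabelVRB} outputs exactly the vertex-resilient blocks of $U$ that have at least two elements, each of them once.
\end{lemma}
\begin{proof}
By~\eqref{eq:both} and Lemma~\ref{lem:classes}, every set $K^+\cap L^+$ is pairwise vertex-resilient, and every pairwise vertex-resilient set of at least two terminals lies in $K^+\cap L^+$ for exactly one pair $(K,L)$. So the blocks we want are the sets $K^+\cap L^+$ of size at least two, and different pairs give different blocks.

Every triple $\langle K,L,w\rangle$ of Step~4 has $w\in K^+\cap L^+$. If $|K^+\cap L^+|\ge2$, then $K^+$ contains some $v\in L$. Step~4 writes down every such $v$. The only other possible element of $K^+\cap L^+$ is their common parent $d^R(v)$, and Step~4 tests it.
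\end{proof}

\begin{lemma}
\label{lem:time}
Algorithm \textsf{LabelVRB} takes $O(m+n)$ time. The labels and the blocks occupy $O(|U|)$ space.
\end{lemma}
\begin{proof}
Steps~1 and~2 take linear time by the algorithms quoted in Section~\ref{sec:dominators} and by Lemma~\ref{lem:construction}. Step~3 needs a bucket sort in each direction and one application of Lemma~\ref{lem:test} per class. To test whether $w\in K^+$, we look up the class of $w$ and the parent added to $K$, if any. This takes constant time, as does the test for $L^+$. Since $\sum_K|K^+|\le2|U|$, there are at most $4|U|$ triples. Their entries are integers of magnitude $O(n)$, so Step~5 takes $O(n)$ time. The labels take eight words per terminal.
\end{proof}

Together with Section~\ref{sec:queries}, these lemmas prove the following.

\begin{theorem}
\label{thm:vrb}
Given a strongly connected digraph and a set $U$ of its vertices, one can list the vertex-resilient blocks of $U$ in $O(m+n)$ time and keep them in a data structure of size $O(|U|)$. For any two vertices of $U$, this structure either confirms in $O(1)$ time that they are vertex-resilient or returns in $O(1)$ time a strong articulation point that separates them.
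\end{theorem}

\section{Computing the $2$-vertex-connected blocks}
\label{sec:2vcb}

Apply Theorem~\ref{thm:vrb} to $\widehat G$ with $U=V$. This takes $O(m+n)$ time, and the result occupies $O(|U|)=O(n)$ space. By Lemma~\ref{lem:subdivision}, the blocks listed are the $2$-vertex-connected blocks of $G$, and the queries decide $u\tv v$. A returned witness is a vertex or an edge of $G$ that separates $u$ and $v$, hence a strong articulation point or a strong bridge. If the input is not strongly connected, we also store the strongly connected component of each vertex. Vertices in different components are not $2$-vertex-connected, and nothing has to be deleted to separate them. This proves the main theorem of~\cite{2VCB}.

\begin{theorem}
\label{thm:main}
For a digraph with $n$ vertices and $m$ edges, one can list the $2$-vertex-connected blocks in $O(m+n)$ time and keep them in a data structure of size $O(n)$ that decides in $O(1)$ time whether two given vertices are $2$-vertex-connected. If they are not, it returns in $O(1)$ time a strong articulation point or a strong bridge that separates them, or reports that they are not even strongly connected.
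\end{theorem}

\section{Sparse certificate}
\label{sec:certificate}

It is also shown in~\cite{2VCB} that $O(n)$ edges suffice to preserve both kinds of blocks. The recipe used there carries over to our auxiliary graphs. It relies on the following theorem of Georgiadis and Tarjan~\cite{GT}. In any flow graph one can find in linear time two \emph{independent spanning trees} rooted at $s$: for every $v$ the two tree paths to $v$ meet only in dominators of $v$, and an edge $(a,b)$ belongs to both trees only if it lies on all paths from $s$ to $b$. Consequently, a vertex or an edge that lies on both tree paths to $v$ lies on all paths from $s$ to $v$.

Take $U=V$ and add $s$ as in Section~\ref{sec:vrb}, without subdividing. Select the edges of two independent spanning trees of $G$. In every strongly connected component of every auxiliary graph, choose a spanning in-tree and a spanning out-tree with the same root, and for each of their edges select an edge of $G$ that gave rise to it. Do all this for $G^R$ as well. Let $C$ be the spanning subgraph of $G$ formed by the selected edges, in their original directions. The auxiliary graphs have $O(n)$ vertices in total, so $C$ has $O(n)$ edges. It is found in linear time.

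\begin{lemma}
The subgraph $C\setminus s$ has the same vertex-resilient blocks and the same $2$-vertex-connected blocks as the input digraph.
\end{lemma}
\begin{proof}
Since $s$ lies on no simple path between terminals, it is enough to compare $C$ with $G$. Because of the independent spanning trees, $C$ is strongly connected and has the same trees $D$ and $D^R$ as $G$. Each auxiliary graph of $C$ is then a spanning subgraph of the corresponding one of $G$ and contains the chosen in-trees and out-trees, so it has the same components. The same holds in reverse. Thus the labels agree, and by Section~\ref{sec:queries} so do the relations $\vr$.

Clearly $u\tv v$ in $C$ implies $u\tv v$ in $G$. Let $u\tv v$ in $G$. We have just seen that no vertex separates $u$ and $v$ in $C$, so by Lemma~\ref{lem:subdivision} it remains to exclude an edge $e$ that lies on all paths in $C$ from, say, $u$ to $v$. An endpoint of $e$ other than $u$ and $v$ would separate them, so $e=(u,v)$. Since $u$ reaches $v$ in $G\setminus e$, that graph is strongly connected. The independent spanning trees then supply paths from $u$ to $s$ and from $s$ to $v$ in $C\setminus e$, a contradiction.
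\end{proof}

\section{Concluding remarks}

Once the two dominator trees of the subdivided graph are known, the $2$-vertex-connected blocks require only graph search and radix sorting. The answer to a query, including its witness, is determined by the words stored at the two query vertices. The framework of~\cite{GIP} remains more general: for example, it reports all vertices that separate a pair, whereas we report one. The only subroutine here that is not elementary is the linear-time computation of dominators, and it would be interesting to know whether the blocks can be found in linear time without it.

\end{document}
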